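\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\uep}{u_{\ep}}
\newcommand{\cep}{c_{\ep}}
\newcommand{\rep}{r_{\ep}}
\newcommand{\roep}{\rho_{\ep}}
\newcommand{\tetep}{\theta_{\ep}}
\newcommand{\au}[1]{|A^{1/2}#1|}
\newcommand{\auq}[1]{|A^{1/2}#1|^{2}}
\newcommand{\prf}{\noindent{\sc Proof.}\ }
\newcommand{\qed}{\nobreak\hfill$\Box$\medskip}
\newcommand{\step}[1]{\subparagraph{\textmd{\textsl{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}

\title{Mildly degenerate Kirchhoff equations with weak dissipation: a
short proof of global existence and error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

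\begin{document}
\maketitle

\begin{abstract}
M.~Ghisi proved global existence, decay estimates, and convergence to
the parabolic limit as $\ep\to0^{+}$ for the Kirchhoff equation
$$\ep\uep''(t)+(1+t)^{-p}\uep'(t)+\au{\uep(t)}^{2\gamma}A\uep(t)=0,$$
where $A$ is nonnegative, $0\leq p\leq1$, $\gamma\geq1$ and $\ep$ is
small. We give a short proof of these results, whose main step is a
scalar differential inequality that can be integrated directly. The
argument covers every $\gamma>0$, and it gives the optimal convergence
rate with no further restriction on $A$ or $p$.

\bigskip
\noindent{\bf Mathematics Subject Classification:} 35B25, 35L70, 35B40.
\end{abstract}

\section{Introduction}

Throughout the paper $H$ is a real Hilbert space with norm $|\cdot|$ and
scalar product $\langle\cdot,\cdot\rangle$, and $A$ is a densely
defined, self-adjoint, nonnegative operator on $H$. Given
$0\leq p\leq1$, $\gamma>0$ and $\ep>0$, we study the problem
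\begin{gather}
\ep\uep''(t)+(1+t)^{-p}\uep'(t)+\au{\uep(t)}^{2\gamma}A\uep(t)=0,
\label{eq}\\
\uep(0)=u_{0},\qquad\uep'(0)=u_{1}.\label{data}
\end{gather}
We always work in the \emph{mildly degenerate} case, which means that
\begin{equation}
A^{1/2}u_{0}\neq0.\label{mdg}
\end{equation}
The dissipation is said to be \emph{constant} if $p=0$ and \emph{weak}
otherwise. One says that $A$ is \emph{coercive} if $A\geq\nu I$ for some
$\nu>0$. We never assume this.

The formal limit of (\ref{eq}), (\ref{data}) as $\ep\to0^{+}$ is the
parabolic problem
\begin{equation}
u'(t)+(1+t)^{p}\au{u(t)}^{2\gamma}Au(t)=0,\qquad u(0)=u_{0}.\label{par}
\end{equation}
The initial velocities of $\uep$ and $u$ differ by
$w_{0}:=u_{1}+\au{u_{0}}^{2\gamma}Au_{0}$. As in
J.~L.~Lions~\cite{lions}, the resulting boundary layer is described by a
corrector $\tetep$, defined by
$$\ep\tetep''(t)+(1+t)^{-p}\tetep'(t)=0,\qquad
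\tetep(0)=0,\quad\tetep'(0)=w_{0}.$$
By \emph{global error estimates} one means bounds, uniform in time, on
the remainders
\begin{equation}
\roep:=\uep-u,\qquad\rep:=\uep-u-\tetep.\label{rem}
\end{equation}

We review the results closest to ours; the survey~\cite{survey} has a
fuller history. With constant dissipation, global existence for small
$\ep$ is due to K.~Nishihara and Y.~Yamada~\cite{ny} for $\gamma\geq1$,
and to M.~Ghisi (see~\cite{g06}) for $\gamma<1$. M.~Ghisi and
M.~Gobbino then found sharp decay estimates~\cite{gg08}. In~\cite{gg10}
they treated weak dissipation, for all $\gamma>0$ and $p\leq1$ when $A$
is coercive. For general $A$ they needed either $p\leq\gamma/(\gamma+2)$,
or $\gamma\geq1$ and
\begin{equation}
p\leq\frac{\gamma^{2}+1}{\gamma^{2}+2\gamma-1}.\label{pnc}
\end{equation}
The whole range of $p$ was reached in the following result.

\begin{thmbibl}[Ghisi~\cite{g12}]\label{A}
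Let $0\leq p\leq1$ and $\gamma\geq1$, let
$(u_{0},u_{1})\in D(A)\times D(A^{1/2})$ satisfy (\ref{mdg}), and let
$\ep$ be small. Then (\ref{eq}), (\ref{data}) has a unique global
solution, which obeys estimates (\ref{D0})--(\ref{D4}) below. If also
$u_{0}\in D(A^{3/2})$, then
\begin{equation}
|\roep(t)|^{2}+\auq{\roep(t)}+
\int_{0}^{t}\frac{|\rep'(s)|^{2}}{(1+s)^{p}\au{u(s)}^{2\gamma}}\,ds
\label{olderr}
\end{equation}
is at most $C\ep$ for all $t\geq0$. It is at most $C\ep^{2}$ if $A$ is
coercive or (\ref{pnc}) holds.
\end{thmbibl}

The existence proof in~\cite{g12} differentiates the equation in time
and couples four energies, two of which contain $\uep''$. It relies
on~\cite{gg10} for the case $\gamma=1$ and for the lower bound on
$\au{\uep}$. Later work such as~\cite{gg12} builds on Theorem~\ref{A},
and we do not know of another proof of it.

Our purpose is to give a shorter one. The central point is the decay of
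$G=\au{\uep}^{2(\gamma-1)}|A\uep|^{2}$. Let $x=-(\log\au{\uep})'$. For
the parabolic problem the corresponding quantities satisfy
$$G'\leq-2\gamma xG,\qquad x=(1+t)^{p}G,$$
so that $(1/G)'\geq2\gamma(1+t)^{p}$. For $\ep>0$ the first relation
survives if $G$ is replaced by a known larger energy $Y$. The second one
becomes a differential equation for $x$. We observe that its term
$\ep x'$ need not be estimated, because it is absorbed by a bounded
exponential factor: for a suitable weight $g$ comparable to $(1+t)^{p}$,
\begin{equation}
\left(\frac{e^{2\gamma\ep gx}}{Y}\right)'\geq\gamma(1+t)^{p}.\label{key}
\end{equation}
Thus no estimate on $\uep''$ is required, and all $\gamma>0$ are handled
together.

Several ingredients are borrowed. The quotient $Y/\au{\uep}^{2\gamma}$
is the energy $P_{\ep}$ introduced in~\cite{g06}, and its derivative is
computed in~\cite{gg10}. The continuation argument, and the comparison
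argument that bounds $\uep'$, follow the scheme of~\cite{gg04,gg10,g12}.
The weight $g$ is the one used for semilinear damped waves by J.~Lin,
K.~Nishihara and J.~Zhai~\cite{lnz}. The solution of (\ref{par}) by a
change of time comes from M.~Gobbino~\cite{gob}. For the error estimates
we keep from~\cite{g12} the use of the monotonicity of the nonlinear
term and the general form of the energies. What we add is (\ref{key}),
and a symmetric splitting (\ref{split}) of the nonlinear term, which
saves one of the three error energies and removes (\ref{pnc}).

Section~\ref{stat} contains the statements and Section~\ref{proofs} the
proofs. Two elementary lemmata are in Section~\ref{lemmata}, the limit
problem is discussed in Section~\ref{parab}, and the two theorems are
proved in Sections~\ref{ex} and~\ref{error}.

\section{Statements}\label{stat}

We begin with existence and decay. All constants in this section depend
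only on $p$, $\gamma$, $A$ and the initial data.

\begin{thm}[Global solutions and decay]\label{th:ex}
Let $A$ be nonnegative, $0\leq p\leq1$ and $\gamma>0$. Suppose that
$(u_{0},u_{1})\in D(A)\times D(A^{1/2})$ and that (\ref{mdg}) holds.

There are positive constants $\ep_{0}$, $C_{1}$, $C_{2}$ such that, for
$0<\ep<\ep_{0}$, problem (\ref{eq}), (\ref{data}) has exactly one
solution
$$\uep\in C^{2}([0,+\infty);H)\cap C^{1}([0,+\infty);D(A^{1/2}))\cap
C^{0}([0,+\infty);D(A)),$$
and for all $t\geq0$
\begin{gather}
|\uep(t)|^{2}\leq C_{2},\label{D0}\\
\frac{C_{1}}{(1+t)^{(p+1)/\gamma}}\leq\auq{\uep(t)}\leq
\frac{C_{2}}{(1+t)^{(p+1)/(\gamma+1)}},\label{D1}\\
\au{\uep(t)}^{2(\gamma-1)}|A\uep(t)|^{2}\leq\frac{C_{2}}{(1+t)^{p+1}},
\label{D2}\\
|\uep'(t)|^{2}\leq\frac{C_{2}\au{\uep(t)}^{2(\gamma+1)}}{(1+t)^{1-p}},
\label{D3}\\
\int_{0}^{+\infty}(1+s)|\uep'(s)|^{2}\,ds\leq C_{2}.\label{D4}
\end{gather}
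\end{thm}

The second theorem deals with the limit $\ep\to0^{+}$.

\begin{thm}[Global-in-time error estimates]\label{th:err}
In the setting of Theorem~\ref{th:ex}, suppose also that
$u_{0}\in D(A^{3/2})$. There is a constant $C_{3}$ such that, for all
small $\ep$ and all $t\geq0$, the remainders (\ref{rem}) satisfy
\begin{equation}
|\roep(t)|^{2}+\auq{\roep(t)}+\int_{0}^{t}(1+s)|\rep'(s)|^{2}\,ds\leq
C_{3}\ep^{2}.\label{err}
\end{equation}
\end{thm}

\begin{rmk}\upshape
By (\ref{p1}) below, $(1+s)^{-p}\au{u(s)}^{-2\gamma}\leq C(1+s)$. Hence
(\ref{err}) bounds (\ref{olderr}) by $C\ep^{2}$ in every case, and the
two theorems contain Theorem~\ref{A}. The rate $\ep^{2}$ is already the
optimal one on bounded time intervals (see~\cite{survey}).
\end{rmk}

\section{Proofs}\label{proofs}

The proof of Theorem~\ref{th:ex} consists of Sections~\ref{lemmata}
and~\ref{ex}; Section~\ref{parab} is needed only for
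Theorem~\ref{th:err}. We always take $\ep\leq1/4$, and we write $C$ for
positive constants that depend only on $p$, $\gamma$, $A$, $u_{0}$,
$u_{1}$. We put
$$b(t):=(1+t)^{-p},\qquad B(t):=\int_{0}^{t}b(s)\,ds,$$
and we use $b(t)\geq1/(1+t)$ without comment.

\subsection{Basic lemmata}\label{lemmata}

Both lemmata concern the expression $\ep y'+by$, where $y$ is a function
of class $C^{1}$ with values in $\mathbb{R}$ or in $H$.

\begin{lemma}\label{l:g}
The function $g(t):=\ep^{-1}\int_{t}^{+\infty}e^{-(B(s)-B(t))/\ep}\,ds$
satisfies $1\leq bg\leq2$, and for every $y$
\begin{equation}
y+(\ep gy)'=g\,(\ep y'+by).\label{g}
\end{equation}
\end{lemma}

\prf
For $s\geq t$ we have $b(t)(1+t)/(1+s)\leq b(s)\leq b(t)$. So the
integrand lies between $e^{-b(t)(s-t)/\ep}$ and $((1+t)/(1+s))^{k}$,
where $k:=(1+t)b(t)/\ep\geq4$. Integration gives
$1\leq bg\leq k/(k-1)\leq2$. Identity (\ref{g}) follows from
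$\ep g'=bg-1$.
\qed

\begin{lemma}\label{l:comp}
Let $L\geq0$, and let $\phi>0$ be of class $C^{1}$. If
$$|\ep y'+by|\leq Lb\phi\qquad\mbox{and}\qquad\ep\phi'/\phi\geq-b/2$$
in $[0,S)$, then $|y|\leq\big(|y(0)|/\phi(0)+2L\big)\phi$ in $[0,S)$.
\end{lemma}

\prf
The function $\psi:=e^{B/\ep}\phi$ satisfies $\psi'\geq b\psi/(2\ep)$.
Therefore $|(e^{B/\ep}y)'|\leq2L\psi'$, and
$e^{B/\ep}|y|\leq|y(0)|+2L\psi$. Now divide by $\psi\geq\phi(0)$.
\qed

\subsection{The first order problem}\label{parab}

As noticed in~\cite{gob}, solving (\ref{par}) amounts to setting
$$u(t)=e^{-\tau(t)A}u_{0},\qquad\mbox{where}\quad
\tau'=(1+t)^{p}\au{e^{-\tau A}u_{0}}^{2\gamma},\quad\tau(0)=0.$$
The last factor is positive, nonincreasing and of class $C^{1}$ in
$\tau\geq0$. So there is a unique global solution, smooth for $t>0$, and
$c(t):=\au{u(t)}^{2\gamma}$ is positive and nonincreasing.

\begin{prop}[Properties of solutions]\label{p:par}
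If $u_{0}\in D(A^{3/2})$ satisfies (\ref{mdg}), then
\begin{gather}
\frac1c\leq C(1+t)^{p+1},\qquad\frac{|c'|}{c}\leq\frac{C}{1+t},
\label{p1}\\
\au{u}^{2(\gamma-1)}|Au|^{2}\leq\frac{C}{(1+t)^{p+1}},\qquad
|u'|\leq\frac{C}{1+t}.\label{p2}
\end{gather}
Moreover $u''=A^{1/2}h$ for $t>0$, where
\begin{equation}
\int_{0}^{+\infty}\Big((1+t)^{3}|u''|^{2}+(1+t)^{p}\frac{|h|^{2}}{c}
\Big)dt\leq C.\label{p3}
\end{equation}
\end{prop}

\prf
The quotient $\lambda:=|Au|^{2}/\auq{u}$ is nonincreasing, because
$\lambda'$ has the sign of $|Au|^{4}-\auq{u}|A^{3/2}u|^{2}\leq0$. Since
$(1/c)'=2\gamma(1+t)^{p}\lambda$, we get
$$2\gamma\lambda(t)\int_{0}^{t}(1+s)^{p}ds\leq\frac{1}{c(t)}-
\frac{1}{c(0)}\leq2\gamma\lambda(0)\int_{0}^{t}(1+s)^{p}ds.$$
Thus $1/c\leq C(1+t)^{p+1}$ and $c\lambda\leq C(1+t)^{-p-1}$. As
$|c'|/c=2\gamma(1+t)^{p}c\lambda$, this proves (\ref{p1}) and the first
half of (\ref{p2}).

Let $a:=\tau'=(1+t)^{p}c$. From (\ref{p1}) and the monotonicity of $c$,
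$$|a'|\leq\frac{Ca}{1+t},\qquad(1+t)a\leq c(0)+2\tau.$$
By the spectral theorem $(1+t)|u'|\leq C(1+\tau)|Ae^{-\tau A}u_{0}|\leq
C$, and for $j=1,\dots,4$
$$K_{j}:=\int_{0}^{+\infty}(1+t)^{j-1}a^{j}|A^{j/2}u|^{2}dt\leq
C\int_{0}^{+\infty}(1+\tau)^{j-1}|A^{j/2}e^{-\tau A}u_{0}|^{2}d\tau
\leq C.$$
Here we used that
$\int_{0}^{\infty}(1+\tau)^{j-1}\sigma^{j}e^{-2\sigma\tau}d\tau\leq
C(1+\sigma)^{j-1}$ for $\sigma\geq0$. Differentiating $u'=-aAu$ we find
$u''=A^{1/2}h$ with $h:=a^{2}A^{3/2}u-a'A^{1/2}u$. Since
$(1+t)^{p}/c\leq(1+t)^{2}/a$, the two terms in (\ref{p3}) contribute at
most $C(K_{4}+K_{2})$ and $C(K_{3}+K_{1})$.
\qed

\subsection{Proof of Theorem \ref{th:ex}}\label{ex}

We start, as~\cite{g12} does, from the standard local theory. See
\cite{ag,gg04}, and \cite[Section~3.3]{gg10} for the present equation.
The value of $\gamma$ plays no role in it, since $\sigma^{\gamma}$ is
smooth and positive for $\sigma>0$.

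\begin{thmbibl}[Local solutions]\label{B}
Let $\ep>0$, and let $(u_{0},u_{1})\in D(A)\times D(A^{1/2})$ satisfy
(\ref{mdg}). Then (\ref{eq}), (\ref{data}) has a unique maximal solution
$$\uep\in C^{2}([0,T);H)\cap C^{1}([0,T);D(A^{1/2}))\cap
C^{0}([0,T);D(A))$$
with $A^{1/2}\uep\neq0$ in $[0,T)$. If $T<+\infty$, then
$\au{\uep'}+|A\uep|+\au{\uep}^{-1}$ is unbounded in $[0,T)$.
\end{thmbibl}

\subsubsection{Basic energy estimates}

In $[0,T)$ we define $M:=\auq{\uep}$, $\cep:=M^{\gamma}$, and
$$x:=-\frac{\langle A\uep,\uep'\rangle}{M},\qquad
G:=\frac{\cep|A\uep|^{2}}{M},\qquad
\kappa:=\ep\Big(\frac{\auq{\uep'}}{M}-x^{2}\Big),\qquad Y:=G+\kappa.$$
We have $G>0$, and $\kappa\geq0$ by the Cauchy--Schwarz inequality. The
values $x(0)$ and $Y(0)$ are bounded independently of $\ep$. Also
$M'=-2xM$, $\cep'=-2\gamma x\cep$, and
\begin{equation}
F:=\ep\auq{\uep'}+\cep|A\uep|^{2}=M(Y+\ep x^{2}).\label{F}
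\end{equation}

Equation (\ref{eq}) gives the usual identities
\begin{gather*}
\ep\langle A\uep,\uep'\rangle'=\ep\auq{\uep'}-b\langle A\uep,\uep'\rangle
-\cep|A\uep|^{2},\\
F'=-2b\auq{\uep'}+\cep'|A\uep|^{2}.
\end{gather*}
(To justify them, apply to (\ref{eq}) the spectral projection of $A$ on
$[0,n]$, keeping the coefficient $\cep$, and let $n\to+\infty$ in the
integrated identities.) In our variables they read
\begin{gather}
\ep x'+bx=\ep x^{2}+Y-2\kappa,\label{x}\\
(Y+\ep x^{2})'=2x(Y+\ep x^{2})-2b(\kappa/\ep+x^{2})-2\gamma x(Y-\kappa).
\nonumber
\end{gather}
Subtracting $2x$ times the first from the second we obtain
\begin{equation}
Y'=-2\gamma xY-\frac{2}{\ep}\big(b-(\gamma+2)\ep x\big)\kappa.\label{Y}
\end{equation}

\begin{prop}[A priori estimates]\label{p:apriori}
Let $\delta:=1/(8\gamma+8)$ and $0<S\leq T$. Suppose that
\begin{equation}
\eta:=\frac{\ep|x|}{b}+\frac{\ep Y}{b^{2}}\leq\delta\qquad
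\mbox{in }[0,S).\label{small}
\end{equation}
Then in $[0,S)$, with $C$ independent of $\ep$ and $S$,
\begin{equation}
Y\leq\frac{C}{(1+t)^{p+1}},\qquad
|\uep'|^{2}\leq\frac{CM^{\gamma+1}}{(1+t)^{1-p}},\qquad
|x|\leq\frac{C}{1+t}.\label{apriori}
\end{equation}
\end{prop}

\prf
By (\ref{small}) we have $(\gamma+2)\ep|x|\leq b/2$ and
$b/(\ep Y)\geq8\gamma/b\geq4\gamma g$. Hence (\ref{Y}) yields
\begin{equation}
-Y'/Y\geq2\gamma(x+2g\kappa).\label{logY}
\end{equation}
On the other hand, (\ref{g}) with $y=x$ and (\ref{x}) yield
$$(\ep gx)'\geq gY-(x+2g\kappa).$$
Multiply this by $2\gamma$ and add (\ref{logY}). The terms $x+2g\kappa$
cancel, so $W:=e^{2\gamma\ep gx}/Y$ satisfies $W'/W\geq2\gamma gY$.
Since $|2\gamma\ep gx|\leq4\gamma\delta\leq1/2$, the exponential lies in
$[1/2,2]$, and we arrive at (\ref{key}):
$$W'\geq2\gamma g\,e^{2\gamma\ep gx}\geq\gamma(1+t)^{p}.$$
Therefore
$$\frac{2}{Y(t)}\geq W(t)\geq\frac{1}{2Y(0)}+
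\gamma\int_{0}^{t}(1+s)^{p}ds,$$
which is the first estimate in (\ref{apriori}). As $G\leq Y$, it implies
\begin{equation}
|A\uep|\leq CM^{(1-\gamma)/2}(1+t)^{-(p+1)/2}.\label{Au}
\end{equation}

Now let $\phi:=M^{(\gamma+1)/2}(1+t)^{(p-1)/2}$. By (\ref{Au}) and
(\ref{small}),
$$|\ep\uep''+b\uep'|=\cep|A\uep|\leq Cb\phi,\qquad
\frac{\ep\phi'}{\phi}=-(\gamma+1)\ep x-\frac{\ep(1-p)}{2(1+t)}\geq
-\frac{b}{2}.$$
Lemma~\ref{l:comp} gives $|\uep'|\leq C\phi$, which is the second
estimate. The third follows from the second, (\ref{Au}), and
$|x|\leq|\uep'|\,|A\uep|/M$.
\qed

\subsubsection{Existence of global solutions}

By (\ref{apriori}), there is a constant $C_{*}$, independent of $\ep$
and $S$, such that (\ref{small}) implies $\eta\leq C_{*}\ep$ in $[0,S)$.
We may also assume that $\eta(0)\leq C_{*}\ep$. Choose $\ep_{0}\leq1/4$
with $C_{*}\ep_{0}<\delta$, and let $\ep<\ep_{0}$. Then the continuous
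function $\eta$ starts below $\delta$, and there is no first time at
which it equals $\delta$. So (\ref{small}) and (\ref{apriori}) hold in
all of $[0,T)$.

Suppose that $T<+\infty$. Since $(\log M)'=-2x$ is bounded, $M$ and
$1/M$ are bounded in $[0,T)$. By (\ref{F}), so are $\au{\uep'}$ and
$|A\uep|$. This contradicts Theorem~\ref{B}, and hence $T=+\infty$.

\subsubsection{Decay estimates}

Estimates (\ref{D2}) and (\ref{D3}) are contained in (\ref{apriori}).

\step{Lower bound in (\ref{D1})}
By (\ref{logY}) the function $Y/\cep$ is nonincreasing, so
$|A\uep|^{2}/M\leq Y/\cep\leq C$. Thus $\cep|A\uep|\leq Cb\phi$ with
$\phi:=(1+t)^{p}M^{\gamma+1/2}$, and
$\ep\phi'/\phi\geq-(2\gamma+1)\ep|x|\geq-b/2$. Lemma~\ref{l:comp} gives
$|\uep'|\leq C\phi$, whence
$$(M^{-\gamma})'=\frac{2\gamma x}{M^{\gamma}}\leq
\frac{2\gamma|\uep'|\,|A\uep|}{M^{\gamma+1}}\leq C(1+t)^{p}.$$
Integrating, we get $M^{-\gamma}\leq C(1+t)^{p+1}$.

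\step{Proof of (\ref{D0}), (\ref{D4}) and the upper bound in (\ref{D1})}
Let $v:=\uep+\ep g\uep'$. By (\ref{g}) with $y=\uep'$ we have
$v'=-g\cep A\uep$. Since $|\ep gx|\leq2\delta\leq1/2$,
$$(|v|^{2})'=-2gM^{\gamma+1}(1-\ep gx)\leq-(1+t)^{p}M^{\gamma+1}.$$
Therefore $|v|\leq C$ and
$\int_{0}^{\infty}(1+t)^{p}M^{\gamma+1}dt\leq C$. By (\ref{apriori}),
both
$$(1+t)|\uep'|^{2}\qquad\mbox{and}\qquad
\big((1+t)^{p+1}M^{\gamma+1}\big)'$$
are at most $C(1+t)^{p}M^{\gamma+1}$. Integrating them we obtain
(\ref{D4}) and the upper bound in (\ref{D1}). The latter and (\ref{D3})
give
\begin{equation}
|\uep'|\leq\frac{C}{1+t},\label{vel}
\end{equation}
and so $|\uep|\leq|v|+\ep g|\uep'|\leq C$. This completes the proof of
Theorem~\ref{th:ex}.
\qed

\subsection{Proof of Theorem \ref{th:err}}\label{error}

Let $\ep<\ep_{0}$ and $N:=\cep A\uep-cAu$. Since $u_{0}\in D(A^{3/2})$,
we have $w_{0}\in D(A^{1/2})$, and both remainders belong to
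$C^{1}([0,+\infty);D(A^{1/2}))$. They satisfy $\roep(0)=\rep'(0)=0$ and
\begin{equation}
\ep\roep''+b\roep'=\ep\rep''+b\rep'=-N-\ep u''\qquad\mbox{for }t>0.
\label{eqrem}
\end{equation}
Moreover $\roep'=\rep'+\tetep'$, where
\begin{equation}
\tetep'=e^{-B/\ep}w_{0},\qquad
\int_{0}^{+\infty}(1+t)e^{-B/\ep}dt\leq
\int_{0}^{+\infty}(1+t)^{1-1/\ep}dt\leq2\ep.\label{theta}
\end{equation}
We put
$$\Phi:=(1+t)^{p}(\cep+c)\auq{\roep},\qquad I(t):=\int_{0}^{t}\Phi\,ds,
\qquad J(t):=\int_{0}^{t}(1+s)|\rep'|^{2}ds.$$

\subsubsection{Fundamental energies}

We need two facts about $N$. The first is monotonicity:
\begin{equation}
\langle N,\roep\rangle-\frac{\cep+c}{2}\auq{\roep}=
\frac{\cep-c}{2}\big(\auq{\uep}-\auq{u}\big)\geq0.\label{mono}
\end{equation}
The second is the algebraic identity
\begin{equation}
N=\mu A\roep+R,\qquad\mu:=\frac{2c\,\cep}{\cep+c},\qquad
R:=\frac{\cep-c}{\cep+c}\,(\cep A\uep+cAu).\label{split}
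\end{equation}
Since $1/\mu$ is the average of $1/c$ and $1/\cep$, estimates
(\ref{p1}), (\ref{D1}) and (\ref{apriori}) give
\begin{equation}
\frac1\mu\leq C(1+t)^{p+1},\qquad\frac{|\mu'|}{\mu}\leq\frac{C}{1+t},
\qquad\mu\leq2c\leq C.\label{mu}
\end{equation}
To bound $R$, let $m:=\max\{\au{\uep},\au{u}\}$. From
$1-s^{2\gamma}\leq\max\{1,2\gamma\}(1-s)$ for $s\in[0,1]$, and from
(\ref{D2}) and (\ref{p2}), we get respectively
$$\frac{|\cep-c|}{\cep+c}\leq C\,\frac{\au{\roep}}{m},\qquad
|\cep A\uep+cAu|\leq\frac{Cm^{\gamma+1}}{(1+t)^{(p+1)/2}}.$$
As $m^{2\gamma}\leq\cep+c$, it follows that
\begin{equation}
(1+t)^{2p+1}|R|^{2}\leq C\Phi.\label{R}
\end{equation}
No bound on the ratio of $c$ and $\cep$ has been used, and this is why
(\ref{pnc}) does not appear. The two energies are
$$D:=\frac12|\roep|^{2}+\ep g\langle\roep',\roep\rangle,\qquad
E:=(1+t)^{p+1}\big(\ep|\rep'|^{2}+\mu\auq{\roep}\big).$$
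Both are continuous in $[0,+\infty)$ and vanish at $t=0$.

\begin{prop}[Basic error estimates]
For every $t\geq0$,
\begin{align}
|\roep(t)|^{2}+I(t)&\leq C\ep^{2}+C\ep J(t),\label{e1}\\
E(t)+J(t)&\leq C\ep^{2}+CI(t).\label{e2}
\end{align}
\end{prop}

\step{Proof of (\ref{e1})}
By (\ref{g}) with $y=\roep'$ and (\ref{eqrem}),
$$D'=-g\langle N,\roep\rangle-\ep g\langle h,A^{1/2}\roep\rangle+
\ep g|\roep'|^{2}.$$
Using (\ref{mono}) and
$\ep|h|\au{\roep}\leq\frac{c}{4}\auq{\roep}+\ep^{2}|h|^{2}/c$, we find
$$D'+\frac14\Phi\leq2\ep^{2}(1+t)^{p}\frac{|h|^{2}}{c}+
4\ep(1+t)\big(|\rep'|^{2}+|\tetep'|^{2}\big).$$
By (\ref{p3}) and (\ref{theta}), integration gives
$D+I/4\leq C\ep^{2}+4\ep J$. Finally $g|\roep'|\leq C$ by (\ref{p2}) and
(\ref{vel}), so that $D\geq|\roep|^{2}/4-C\ep^{2}$.

\step{Proof of (\ref{e2})}
By (\ref{eqrem}) and (\ref{split}),
\begin{align*}
E'={}&-\big(2(1+t)-\ep(p+1)(1+t)^{p}\big)|\rep'|^{2}
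+\big((1+t)^{p+1}\mu\big)'\auq{\roep}\\
&-2(1+t)^{p+1}\langle R+\ep u'',\rep'\rangle
+2(1+t)^{p+1}\mu\langle A^{1/2}\roep,A^{1/2}\tetep'\rangle.
\end{align*}
The first term is at most $-\frac32(1+t)|\rep'|^{2}$. By (\ref{mu}), the
second is at most $C\Phi$ and the fourth is at most
$C(1+t)e^{-B/\ep}\sqrt{E}$. The third is at most
$$\tfrac12(1+t)|\rep'|^{2}+4(1+t)^{2p+1}\big(|R|^{2}+\ep^{2}|u''|^{2}
\big).$$
In view of (\ref{R}), we conclude that
$$E'+(1+t)|\rep'|^{2}\leq C\Phi+4\ep^{2}(1+t)^{3}|u''|^{2}+
C(1+t)e^{-B/\ep}\sqrt{E}.$$
Let $E^{*}(t):=\max_{[0,t]}E$. Integrate up to $t$ and up to a point
where this maximum is attained, and add. By (\ref{p3}) and (\ref{theta}),
$$E^{*}+J\leq CI+C\ep^{2}+C\ep\sqrt{E^{*}}\leq
CI+C\ep^{2}+\tfrac12E^{*},$$
which proves (\ref{e2}).
\qed

\subsubsection{Conclusion}

Inserting (\ref{e1}) into (\ref{e2}) we get $J\leq C\ep^{2}+C\ep J$.
Since $J(t)$ is finite, $J\leq C\ep^{2}$ when $\ep$ is small enough.
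Then (\ref{e1}) and (\ref{e2}) give $|\roep|^{2}+E\leq C\ep^{2}$. By
(\ref{mu}) we have $\auq{\roep}\leq CE$, and (\ref{err}) follows.
\qed

\end{document}
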